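\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}

\begin{document}
\title[The growth of the exoticity index]{The growth of the exoticity index and finite groups realizing Benson--Solomon fusion systems}
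\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exoticity index of a Benson--Solomon fusion system $\CF$ on a $2$-group $S$ satisfies $c|S|\leq e(\CF)\leq |S|^C$ for absolute constants $c,C>0$. Thus every finite group realizing $\CF$ has Sylow $2$-subgroups of order at least $2^{c|S|}$, and the index given by Park's construction from a minimal characteristic biset is optimal up to a fixed power. At every prime $p\geq5$ we also exhibit simple fusion systems whose exoticity index lies between two positive powers of $|S|$.
\end{abstract}

\section{Introduction}

A finite group $G$ {\em realizes} a fusion system $\CF$ on a finite $p$-group $S$ if $S\leq G$ and $\CF=\CF_S(G)$. Here $S$ need not be a Sylow subgroup. Park~\cite{P1} proved that every saturated fusion system is realized in this sense, and introduced the {\em exoticity index}
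\[
 e(\CF)=\min\{\log_p(|G|_p/|S|) \mid G \text{ realizes }\CF\},
\]
which is positive exactly for the exotic systems. His group is $S\wr\Sigma_{e(X)}$, where $X$ is a characteristic biset for $\CF$ and $e(X)=|X|/|S|$. It gives
\begin{equation}\label{E:park}
 e(\CF)\leq e(X)(1+\log_p|S|).
\end{equation}
In \cite{P2} he computed the minimal bisets of the three Ruiz--Viruel systems. Although $|S|=7^3$ there, the resulting bounds exceed $400000$, and he asked whether the groups can be made smaller. Gelvin and Reeh~\cite{GR} later showed that every saturated fusion system has a unique minimal characteristic biset, and Park~\cite{P3} removed saturation from the realization theorem.

These results do not tell us whether the enormous size of the group is caused by the method or by the fusion system. It is conceivable that another construction would always give a Sylow subgroup of order bounded by a power of $|S|$, that is, $e(\CF)=O(\log|S|)$. We know of no published lower bound for the index of a simple exotic system other than $e(\CF)\geq1$.

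In this paper we show that the exponential increase cannot be avoided. We do so by determining the order of $\log e(\CF)$ for the Benson--Solomon systems $\CF_{\Sol}(q)$ of \cite{LO}, the only known simple exotic fusion systems at the prime $2$.

\begin{thm}\label{T:main1}
There are constants $c,C>0$ such that the following holds. Let $q$ be an odd prime power, let $S$ be a Sylow $2$-subgroup of $\Spin_7(q)$, and let $X$ be the minimal characteristic biset for $\CF=\CF_{\Sol}(q)$. Then
\[
 c|S|\;\leq\; e(\CF)\;\leq\; e(X)(1+\log_2|S|)\;\leq\;|S|^C .
\]
If $|S|$ is sufficiently large, then every finite group $G$ realizing $\CF$ has $|G|_2\geq 2^{|S|/128}$.
\end{thm}

This is proved as Theorems~\ref{T:upper} and \ref{T:lower}. It is a quantitative form of the exoticity of $\CF_{\Sol}(q)$, which is due to Solomon~\cite{So} and Levi and Oliver~\cite{LO}. Polynomial growth also occurs at odd primes, among the exotic systems of Broto and M{\o}ller~\cite{BM} and Ruiz~\cite{Ru}.

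\begin{thm}\label{T:main2}
Let $p\geq5$ and $n=2p+3$. There are constants $c,C>0$ depending only on $p$, and for each $l\geq1$ a simple saturated fusion system $\CF$ on a group $S$ of order $p^{nl+2}$, such that
\[
 c|S|^{1/n}\leq e(\CF)\leq|S|^C.
\]
\end{thm}

The lower bounds rest on an alternative for a group $G$ realizing $\CF$. Either $G$ yields a faithful $\CF$-stable representation of $S$ in characteristic $p$, or $S$ lies in a product of groups of Lie type in other characteristics. In the first case the representation is large, and hence so is $|G|_p$. In the second case $G$ induces too much fusion: it realizes a certain map which is outside $\CF$ but preserves the $\CF$-class of each element.

Maps that are conjugate element by element but not globally were studied for Lie groups by Larsen~\cite{La}. The group $C_4\times C_4$, which we use, also appears in the example of Chenevier and Gan~\cite{CG} for $\Spin(7)$. Our reduction to components is modeled on the usual proofs of exoticity \cite[\S9]{BLO}, and like them it uses the classification of finite simple groups. The upper bounds are a quantitative version of the construction of stable bisets in \cite[5.4, 5.5]{BLO}. We do not determine the exact exponent of growth, and we prove nothing comparable for $p=3$.

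{\bf Organization of the paper:} In \S\ref{S:prelim} we fix notation and recall the Benson--Solomon systems. In \S\ref{S:bisets} we construct characteristic bisets of polynomial size. \S\ref{S:small} describes the realizing groups with small Sylow subgroups, and \S\ref{S:modules} bounds the dimension of stable modules. Theorem~\ref{T:main1} is completed in \S\ref{S:sol}, and Theorem~\ref{T:main2} is proved in \S\ref{S:odd}.

\section{Characteristic bisets and Benson--Solomon fusion systems}\label{S:prelim}

Our reference for fusion systems is \cite{AKO}. Let $\CF$ be a saturated fusion system on $S$. An {\em $\CF$-graph} is a subgroup $\Delta_Q^\psi=\{(u,\psi(u))\mid u\in Q\}$ of $S\times S$ with $\psi\in\Hom_\CF(Q,S)$. By \cite[Lemma 3.3]{P2}, a {\em characteristic biset} for $\CF$ is the same as a finite $(S\times S)$-set $X$ such that
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
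\item every point stabilizer is an $\CF$-graph;
\item $|X|/|S|$ is prime to $p$;
\item the number of points fixed by an $\CF$-graph $\Delta_Q^\psi$ depends only on the $\CF$-conjugacy class of $Q$.
\end{enumerate}
One exists by \cite[5.5]{BLO}.

For an abelian $p$-group $T$ we write $\Omega_j(T)=\{t\mid t^{p^j}=1\}$ and $\mho^j(T)=\{t^{p^j}\mid t\in T\}$. The rank of a $p$-group is the largest rank of an elementary abelian subgroup. Let $\CF_*$ be the fusion system generated by the groups $O^{p'}(\Aut_\CF(Q))$ with $Q$ fully normalized. It need not be saturated.

\begin{lem}\label{L:basic}
\begin{enumerate}
\item Every morphism in $\CF$ is a morphism in $\CF_*$ followed by an element of $\Aut_\CF(S)$.
\item Let $T\leq S$ be abelian, and suppose that no other subgroup of $S$ is isomorphic to $T$. Then every morphism in $\CF$ between subgroups of $T$ is the restriction of an element of $\Aut_\CF(T)$.
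\end{enumerate}
\end{lem}

\begin{proof}
Let $Q<S$ be fully normalized. By the Frattini argument and the extension axiom, $\Aut_\CF(Q)$ is generated by $O^{p'}(\Aut_\CF(Q))$ and automorphisms which extend to $N_S(Q)$. Since $\Aut_\CF(S)$ normalizes $\CF_*$, (1) follows from Alperin's fusion theorem by downward induction. For (2), map the source and the image compatibly onto a fully centralized conjugate. Both maps extend to $T$, and the extensions send $T$ to $T$.
\end{proof}

Now let $q$ be an odd prime power, let $2^{l+1}$ be the $2$-part of $q^2-1$, and let $\CF=\CF_{\Sol}(q)$. It is an exotic saturated fusion system on a Sylow $2$-subgroup $S$ of $H=\Spin_7(q)$, and $|S|=2^{3l+4}$. We use the following facts from \cite{LO,AC}; see also the account in \cite[\S2]{LS}.
\begin{itemize}
\item[(S1)] $S$ has rank $4$, $Z(S)=\la z\ra$ has order $2$, and $C_\CF(z)=\CF_S(H)$. All involutions are $\CF$-conjugate, and $\Out_\CF(S)=1$.
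\item[(S2)] $S$ has a unique subgroup $T\cong(\BZ/2^l)^3$, and $C_S(T)=T$. The group $W=\Aut_\CF(T)$ is $\la-1\ra\times\GL_3(2)$, the second factor acting faithfully on $\Omega_1(T)$.
\item[(S3)] $T$ is the Sylow $2$-subgroup of a maximal torus of $H$, and the stabilizer $W_z$ of $z$ in $W$ is the Weyl group of $H$. Thus $T\cong L/2^lL$, where $L=\{x\in\BZ^3\mid x_1+x_2+x_3\text{ is even}\}$ is the coroot lattice. The group $W_z$ acts by all signed permutations, and $z$ corresponds to $2^{l-1}(2,0,0)$.
\item[(S4)] There is an involution $w\in S$ which inverts $T$ and satisfies $\Aut_\CF(\Omega_1(T)\times\la w\ra)\cong\GL_4(2)$. There are involutions in $S$ outside $T\la w\ra$.
\end{itemize}

\begin{lem}\label{L:solclosed}
For $\CF=\CF_{\Sol}(q)$ we have $\CF_*=\CF$, and $1$ and $S$ are the only strongly closed subgroups.
\end{lem}

\begin{proof}
The first claim follows from (S1) and Lemma~\ref{L:basic}(1). A strongly closed subgroup $A\neq1$ contains all involutions. So it contains the coset $wT$, and by (S4) it properly contains $T\la w\ra$. By the extension axiom, $A/T$ is strongly closed in $S/T\cong C_2\times D_8$ with respect to $W$. The involutions of $\GL_3(2)$ are conjugate, and $D_8$ is generated by involutions. Hence $A=S$.
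\end{proof}

\section{Counting fixed-points and characteristic bisets of polynomial size}\label{S:bisets}

\begin{dfn}
A {\em cover} of $Q\leq S$ is a subgroup $Q'$ of $S$ containing $Q$ with index $p$. It is {\em tight} if $C_S(Q')=C_S(Q)$. A {\em cover} of $\psi\in\Hom_\CF(Q,S)$ is an extension of $\psi$ in $\CF$ to a cover of $Q$.
\end{dfn}

\begin{prp}\label{P:biset}
Let $\CF$ be a saturated fusion system on a group $S$ of order $p^n$, and let $K\geq1$. Let $\delta$ be a function from the subgroups of $S$ to $\{0,\dots,D\}$ which is constant on $\CF$-conjugacy classes and satisfies $\delta(Q')\leq\delta(Q)$ for covers. Suppose that each $\psi\in\Hom_\CF(Q,S)$ has at most $K$ covers whose domain $Q'$ has $\delta(Q')=\delta(Q)$. Then $\CF$ has a characteristic biset $X$ with
\[
 |X|\leq 2p|S|^2(4K)^n(4|S|^2)^D.
\]
\end{prp}

\begin{proof}
Put $m(Q)=(4K)^{\log_p|S:Q|}(4|S|^2)^{\delta(Q)}$. A morphism $\psi\colon Q\to S$ has at most $|S|^2$ covers. Summing over them gives
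\[
 \sum m(Q')\leq K\frac{m(Q)}{4K}+|S|^2\frac{m(Q)}{4|S|^2}=\frac{m(Q)}2 .
\]
Let $Y$ be any characteristic biset and let $B=p|S|^2$. We may take $K$ to be an integer. For an $\CF$-graph $\Delta=\Delta_Q^\psi$, let $f(\Delta)$ be the integer with
\[
 Bm(Q)\leq f(\Delta)<Bm(Q)+B,\qquad f(\Delta)\equiv|Y^\Delta| \pmod B.
\]
It depends only on the class of $Q$. Since $f(\Delta)\leq2Bm(Q)$, the sum of $f(\Delta')$ over the $\CF$-graphs $\Delta'$ containing $\Delta$ with index $p$ is at most $f(\Delta)$.

Define integers $a(\Delta)$ by $f(\Delta)=\sum_{\Delta'\geq\Delta}a(\Delta')$, where $\Delta'$ runs over $\CF$-graphs. Every $\CF$-graph properly containing $\Delta$ contains one in which $\Delta$ has index $p$. So downward induction shows that $a(\Delta)\geq0$. Also $a(\Delta)$ is congruent modulo $B$ to the number of points of $Y$ with stabilizer exactly $\Delta$. It is therefore divisible by $|N_{S\times S}(\Delta):\Delta|$.

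Let $X$ have $a(\Delta)/|N_{S\times S}(\Delta):\Delta|$ orbits $(S\times S)/\Delta$ for each $(S\times S)$-class of $\CF$-graphs $\Delta$. Then $|X^\Delta|=f(\Delta)$, so (A) and (C) hold. Finally $|X|=f(1)\equiv|Y|\pmod B$, which gives (B), and $|X|\leq2Bm(1)$.
\end{proof}

\begin{lem}\label{L:tight}
Suppose that $S$ has an abelian normal subgroup $T$ of index $b$ and rank $r$, and let $Q\leq S$.
\begin{enumerate}
\item $Q$ has at most $b(bp)^r$ tight covers.
\item If $Q'$ is a tight cover of $Q$, then at most $|\Omega_1(Z(Q'))|$ automorphisms of $Q'$ fix $Q$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $Q\la x\ra$ and $Q\la xt\ra$ are tight covers, with $t\in T$. Then $t$ normalizes $Q$, so $[t,Q]\leq Q\cap T$. Let $k=|Q:Q\cap T|$, and let $c$ be the product of the conjugates of $t$ under a transversal of $Q\cap T$ in $Q$. Then $c\in C_T(Q)$ and $c\equiv t^k$ modulo $Q\cap T$. By tightness $x$ centralizes $c$.

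Since $x^p$ and $(xt)^p$ lie in $Q$, we have $\prod_{i=0}^{p-1}t^{x^i}\in Q\cap T$. Taking $k$-th powers gives $c^p\in Q\cap T$, and hence $t^{bp}\in Q\cap T$. So there are at most $(bp)^r$ choices for $t$ modulo $Q\cap T$. There are $b$ choices for the coset $xT$.

(2) Write $Q'=Q\la x\ra$. Such an automorphism sends $x$ to $xc$ with $c\in C_{Q'}(Q)=Z(Q')$. It fixes $x^p$, so $c^p=1$.
\end{proof}

We will obtain tight covers as follows. Let $\rho$ be a faithful representation of $S$, and let $Q'$ be a cover of $Q$. If $\rho(Q)$ and $\rho(Q')$ have the same linear span, then $Q'$ is tight.

\begin{thm}\label{T:upper}
There is a constant $C$ such that every $\CF=\CF_{\Sol}(q)$ has a characteristic biset $X$ with $e(\CF)\leq e(X)(1+\log_2|S|)\leq|S|^C$.
\end{thm}

\begin{proof}
Let $\rho$ be the $8$-dimensional spin representation of $H$, which is faithful. For each involution $u\in S$, choose $\alpha_u\in\Hom_\CF(C_S(u),S)$ with $\alpha_u(u)=z$. For $u\in Z(Q)$, let $a(Q,u)$ be the dimension of the span of $\rho(\alpha_u(Q))$. By (S1) we have $a(\psi(Q),\psi(u))=a(Q,u)$ for every $\psi\in\Hom_\CF(Q,S)$. Hence
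\[
 \delta(Q)=1000\,(4-\rk Q)+\sum_u\,(65-a(Q,u))
\]
is constant on $\CF$-classes, where $u$ runs over the involutions of $Z(Q)$. The sum has at most $15$ terms, each between $1$ and $64$.

Let $Q'$ be a cover of $Q$. If $\rk Q'>\rk Q$, then $\delta(Q')<\delta(Q)$. Otherwise $Q\neq1$, and every involution of $Z(Q')$ lies in $Q$. Then $\delta(Q')\leq\delta(Q)$, and equality forces $u\in Z(Q')$ and $a(Q',u)=a(Q,u)$ for every involution $u\in Z(Q)$. Fixing one such $u$, we see that $\alpha_u$ sends the covers with $\delta(Q')=\delta(Q)$ injectively to tight covers of $\alpha_u(Q)$.

By Lemma~\ref{L:tight} there are at most $K_0=16\cdot32^3$ of these covers, and the same holds for $\psi(Q)$. By part (2) of that lemma, at most $16$ covers of $\psi$ have a given such domain and image. So Proposition~\ref{P:biset} applies with $K=16K_0^2$ and $D=5000$. Now use \eqref{E:park}.
\end{proof}

\begin{rmk}
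Taking $\delta=0$ and $K=|S|^2$ gives $e(\CF)\leq|S|^{O(\log|S|)}$ for every saturated fusion system. We do not know whether a bound $|S|^C$ holds in general.
\end{rmk}

\section{Realizing groups with small Sylow subgroups}\label{S:small}

A representation $M$ of $S$ is {\em $\CF_*$-stable} if $M|_Q\cong\psi^*M$ for every morphism $\psi\colon Q\to S$ in $\CF_*$. Let $\mu(\CF)$ be the least dimension of a faithful $\CF_*$-stable representation over a field of characteristic $p$.

If $G$ realizes $\CF$, then so does $G/O_{p'}(G)$, by Sylow's theorem in $SO_{p'}(G)$. We may therefore restrict attention to groups with $O_{p'}(G)=1$. For the finite simple groups we refer to \cite{GLS}.

\begin{prp}\label{P:reduction}
There is a constant $c_p$ with the following property. Let $\CF$ be a saturated fusion system on a nonabelian $p$-group $S$ of exponent greater than $c_p$, such that $1$ and $S$ are the only strongly $\CF_*$-closed subgroups. Let $G$ realize $\CF$, with
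\[
 O_{p'}(G)=1,\qquad \log_p|G|_p<\lfloor\mu(\CF)/p\rfloor .
\]
Let $K$ be the product of the components $K_i$ of $G$. Then:
\begin{enumerate}
\item $S\leq K$ and $\CF_*\subseteq\CF_S(K)$.
\item Each projection $\pi_i\colon S\to K_i/Z(K_i)$ is trivial or injective.
\item If $\pi_i$ is injective, then the universal cover $\wt K_i$ is a simply connected group of Lie type in characteristic different from $p$.
\end{enumerate}
\end{prp}

\begin{proof}
Every normal subgroup of $G$ meets $S$ in $1$ or $S$. Hence $S$ acts trivially on any representation of $G$ in characteristic $p$ of dimension less than $\mu(\CF)$. This applies to the chief factors of $G$ in $O_p(G)$. It also applies to the permutation module on the components, since each $K_i/Z(K_i)$ has order divisible by $p$. Let $N$ be the intersection of the kernels of these representations, so that $S\leq N\unlhd G$.

The group $N$ induces a $p$-group of automorphisms on $O_p(G)$. By Schreier's conjecture it induces a solvable group of outer automorphisms on $K$. So the last term $N^\infty$ of its derived series lies in $KC_G(F^*(G))=KZ(F^*(G))$. Being perfect, it lies in $K$. If $S$ lies in one term of the derived series, then the next term contains $[S,S]\neq1$, and hence contains $S$. Thus $S\leq N^\infty\leq K$.

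For fully normalized $Q$, the group $\Aut_K(Q)$ is normal in $\Aut_\CF(Q)$ and contains the Sylow subgroup $\Aut_S(Q)$. This proves (1). It follows that $\ker\pi_i$ is strongly $\CF_*$-closed, which proves (2).

Suppose that $\pi_i$ is injective, and put $\bar K=K_i/Z(K_i)$. Choose $c_p$ larger than the order of every $p$-element in the following groups: the sporadic groups, the exceptional groups in characteristic $p$, and the finitely many simple groups involved in exceptional isomorphisms or having exceptional multipliers.

If $\bar K$ is alternating of degree $d$, its permutation module is a faithful $\CF_*$-stable representation of $S$. If $\bar K$ is classical in characteristic $p$, then $\pi_i$ lifts uniquely to the corresponding linear group, whose center has order prime to $p$. So the natural module, of dimension $d$ say, is again faithful and $\CF_*$-stable. In both cases $d\geq\mu(\CF)$ and $\log_p|\bar K|_p\geq\lfloor d/p\rfloor$, contrary to the hypothesis. By the classification, (3) follows.
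\end{proof}

We record what we need about conjugacy in groups of Lie type. Quadratic spaces are understood to have nondegenerate bilinear form.

\begin{lem}\label{L:classical}
Let $P$ be a finite abelian group of order prime to the prime power $r$.
\begin{enumerate}
\item Two homomorphisms from $P$ to $\SL_d(r)$, $\SU_d(r)$ or $\Sp_d(r)$ with the same Brauer character on the natural module are conjugate in that group.
\item Let $V$ be a quadratic space over $\BF_r$. Two homomorphisms $P\to O(V)$ with the same Brauer character, having no constituent of order $2$, are conjugate in $O(V)$.
\item If $\dim V\geq7$ and $U\leq V$ is nondegenerate of dimension at least $2$, then $O(V)=\Omega(V)O(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the homomorphisms are conjugate in the algebraic group, by decomposition into weight spaces. Their centralizers are Levi subgroups of $\SL_d$, or products of general linear and symplectic groups. These are connected, so the Lang--Steinberg theorem applies.

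In (2), consider the two subspaces $[V,P]$. The $P$-equivariant isometries between them over $\overline{\BF}_r$ form a torsor under a product of general linear groups. So one of them is defined over $\BF_r$. It extends to $V$ by Witt's theorem, and any extension is $P$-equivariant.

In (3), $O(U)$ contains a reflection, and it contains reflections of both spinor norms when $r$ is odd. These generate $O(V)/\Omega(V)$.
\end{proof}

\begin{lem}\label{L:torus}
Let $A$ be a finite abelian $p$-subgroup of a simple algebraic group of rank at most $8$ in characteristic different from $p$. Then $\mho^{14}(A)$ lies in a maximal torus.
\end{lem}

\begin{proof}
By \cite[II.5.16]{SS}, $A$ normalizes a maximal torus. The order of the Weyl group is not divisible by $p^{15}$.
\end{proof}

\section{Stable modules for Benson--Solomon fusion systems}\label{S:modules}

The regular representation of $S$ is stable for every fusion system. For the Benson--Solomon systems, no faithful stable module in characteristic $2$ is much smaller.

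\begin{prp}\label{P:module}
Let $\CF=\CF_{\Sol}(q)$ with $l\geq10$. Then $\mu(\CF)>|T|/4=|S|/64$.
\end{prp}

\begin{proof}
Let $M$ be a faithful $\CF$-stable module over a field $k$ of characteristic $2$. For $U\leq S$ let $\nu_U=\sum_{u\in U}u$. For $a\in kS$ let $\rk(a)$ be the rank of $a$ on $M$. If $U\leq\Omega_1(T)\times\la w\ra$ has order $2^j$, then by (S4) the number $d_j=\rk(\nu_U)$ depends only on $j$. Faithfulness gives $d_1>0$.

Choose a basis $t_1,t_2,t_3$ of $T$, and put
\[
 y_i=t_i-1,\qquad h=2^{l-1},\qquad \varepsilon=2/(h-2),\qquad V=\Omega_1(T),\qquad A=\Omega_2(T).
\]
For a $2$-group $B$ and a $kB$-module $N$, let $n_B(N)=\dim N-|B|\dim\nu_BN$. This is the dimension of a complement to a maximal free summand. It is additive on direct sums and subadditive on short exact sequences.

Step 1: {\em $M$ has a nonzero $kT$-submodule $N$ with $n_V(N)\leq3\varepsilon\dim N$.}
Let $U\leq V$ have order $2^j$, where $j\leq2$. The element $\nu_U$ is central in $k[T\la w\ra]$, and
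\[
 t_1(w-1)-(w-1)t_1=(t_1-t_1^{-1})w=t_1^{-1}y_1^2w .
\]
Since $(w-1)\nu_U=\nu_{U\la w\ra}$, we obtain
\begin{equation}\label{E:rank1}
 \rk(y_1^2\nu_U)\leq2d_{j+1}.
\end{equation}
Suppose that $t_1^h\notin U$, and put $U'=U\la t_1^h\ra$, so that $\nu_{U'}=y_1^h\nu_U$. The function $f(a)=\rk(y_1^a\nu_U)$ is convex, with $f(h)=d_{j+1}$ and $f(2)\leq2d_{j+1}$. Hence $f(h)-f(h+2)\leq\varepsilon d_{j+1}$. That is,
\begin{equation}\label{E:rank2}
 \rk(y_1^2\nu_{U'})\geq(1-\varepsilon)d_{j+1}.
\end{equation}
Applying \eqref{E:rank1} to $U'$ and comparing with \eqref{E:rank2}, we get $2d_2\geq(1-\varepsilon)d_1$ and $2d_3\geq(1-\varepsilon)d_2$.

Let $N=y_1^2M$. Then $\dim N\leq2d_1$ by \eqref{E:rank1}. By \eqref{E:rank2},
\[
 \dim\nu_VN\geq(1-\varepsilon)d_3\geq(1-\varepsilon)^3d_1/4>0 .
\]
Thus $8\dim\nu_VN\geq(1-\varepsilon)^3\dim N$, as required.

Step 2: {\em $\nu_AM\neq0$.}
We use a quantitative form of Chouinard's theorem, in the manner of Carlson~\cite{Ca}. Let $J_i$ be the indecomposable $kC_4$-module of dimension $i$. There is an exact sequence
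\[
 0\to J_2\to J_1\oplus J_3\to J_2\to0,
\]
and $J_2=k[C_4/C_2]$. Take the outer tensor cube of the middle term. This is a $kA$-module $Z$ which has $k$ as a direct summand and has a filtration with eight factors $k[A/V]$. So $N$ is a summand of $N\otimes Z$, which has a filtration with eight factors $\mathrm{Ind}_V^AN$. As $h\geq512$,
\[
 n_A(N)\leq 8\,n_A(\mathrm{Ind}_V^AN)\leq64\,n_V(N)\leq192\varepsilon\dim N<\dim N.
\]

Step 3: {\em $\dim M>|T|/4$.}
Let $R=kT=k[y_1,y_2,y_3]/(y_1^{2^l},y_2^{2^l},y_3^{2^l})$. In this ring $\nu_A=(y_1y_2y_3)^{3\cdot2^{l-2}}$. Choose $m\in M$ with $\nu_Am\neq0$. Let $I$ be the annihilator of $m$ in $R$, and let $I'$ be the annihilator of $I$. Since $R$ is a Frobenius algebra, $\dim I'=\dim Rm$ and $I$ is the annihilator of $I'$. Hence some $g\in I'$ has $g\nu_A\neq0$. So $g$ involves a monomial whose three exponents are less than $2^{l-2}$.

Order monomials by degree and then lexicographically, and let $y_1^{b_1}y_2^{b_2}y_3^{b_3}$ be the least monomial of $g$. Then $b_1+b_2+b_3<3\cdot2^{l-2}$. The elements $y_1^{c_1}y_2^{c_2}y_3^{c_3}g$ with $0\leq c_i<2^l-b_i$ have distinct least monomials. Therefore
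\[
 \dim M\geq\dim Rg\geq\prod_{i=1}^3(2^l-b_i)\geq|T|\Bigl(1-\frac{b_1+b_2+b_3}{2^l}\Bigr)>\frac{|T|}4.\qedhere
\]
\end{proof}

\section{Finite groups realizing Benson--Solomon fusion systems}\label{S:sol}

In this section $\CF=\CF_{\Sol}(q)$. We first find a map which respects the fusion of elements but does not belong to $\CF$.

\begin{lem}\label{L:badmap}
There are a subgroup $P\cong C_4\times C_4$ of $T$ and an element $g\in W$ of order $3$, acting on $P$ with $1+g+g^2=0$, such that the automorphism $\varphi=1+2g$ of $P$ has the following properties:
\begin{enumerate}
\item $\varphi(x)$ is $W$-conjugate to $x$ for every $x\in P$;
\item $\varphi\notin\Aut_\CF(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Omega_2(T)=L/4L$ additively, as in (S3), so that $z=(4,0,0)=(0,0,4)$. The eight solutions of $2x=z$ form two $W_z$-orbits:
\[
 \{\pm(2,0,0),\pm(0,2,0),\pm(0,0,2)\}\quad\text{and}\quad\{\pm(2,2,2)\}.
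\]
Call the $W$-conjugates of $(2,2,2)$ {\em special}. Since $W$ is transitive on involutions, each involution is twice exactly two special elements, and these are negatives of each other. The remaining elements of order $4$ form one $W$-orbit.

We claim that $P=\la(2,0,0),(1,1,2)\ra$ contains no special element. Let $x=a(2,0,0)+b(1,1,2)$ have order $4$. If $b$ is even, then $2x=z$ and $x_3\equiv0\pmod4$, so $x\neq\pm(2,2,2)$. If $b$ is odd, then $2x\neq z$, and changing the sign of the third coordinate sends $x$ to $x+z$. This element has the same double as $x$ and differs from $\pm x$. So $x$ is not special, and the claim follows. Thus elements of $P$ of equal order are $W$-conjugate, and every automorphism of $P$ satisfies (1).

Let $g\in W$ have order $3$ and stabilize $\Omega_1(P)$. Exactly four subgroups $C_4\times C_4$ of $T$ contain $\Omega_1(P)$, and a special element $x$ with $2x\in\Omega_1(P)$ lies in two of them. So at most two of the four contain no special element, and hence $g$ stabilizes $P$. It has no nonzero fixed point on $\Omega_1(P)$, so $1+g+g^2=0$ on $P$.

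By Lemma~\ref{L:basic}(2), $\Aut_\CF(P)=N_W(P)/C_W(P)$, and $C_W(P)$ is a $2$-group. By coprime action, the centralizer of $g$ in $\Aut_\CF(P)$ is induced by elements of $C_W(g)=\la-1,g\ra$. The map $\varphi$ commutes with $g$, has order $2$, and is not $-1$. This proves (2).
\end{proof}

Let $T_0\leq T$ be $W$-invariant. A homomorphism $\sigma$ from $T_0$ to a group $\Gamma$ is {\em $W$-stable} if $\sigma\circ\gamma$ is $\Gamma$-conjugate to $\sigma$ for every $\gamma\in W$.

\begin{lem}\label{L:exceptional}
If $l$ is sufficiently large, then there is no injective $W$-stable homomorphism from $\mho^1(T)$ to a simple algebraic group of type $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$ in odd characteristic.
\end{lem}

\begin{proof}
Suppose that there is one. By Lemma~\ref{L:torus} it embeds $T_1=\mho^{15}(T)\cong(\BZ/2^k)^3$ in a maximal torus, where $k=l-15$. The Weyl group $\mathbf W$ controls fusion in this torus. So the stabilizer $D$ of $T_1$ in $\mathbf W$ induces $\GL_3(2)$ on $\Omega_1(T_1)$. In particular $7$ divides $|\mathbf W|$, the type is $E_7$ or $E_8$, and $49$ does not divide $|\mathbf W|$. Let $\gamma\in D$ have order $7$. It acts irreducibly on $\Omega_1(T_1)$, and it is a $7$-cycle in a parabolic subgroup of type $A_6$.

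Let $Y$ be the cocharacter lattice and $U=[Y\otimes\BQ,\gamma]$. The coroots in $U$ form a system of type $A_6$, and $\gamma$ is irreducible on $U$. Over $\BZ_2$, the polynomial $x^7-1$ is the product of $x-1$ and two irreducible cubics. Accordingly
\[
 Y\otimes\BZ_2=Y_0\oplus Y_1\oplus Y_2,
\]
where $Y_0$ is fixed by $\gamma$ and $Y_1,Y_2$ have rank $3$. The $2$-primary torsion of the torus is $Y\otimes\BQ_2/\BZ_2$. By irreducibility, $T_1$ is the $2^k$-torsion subgroup of $Y_1\otimes\BQ_2/\BZ_2$, after renumbering. So $D$ preserves $Y_1$ modulo $2^k$.

There are only finitely many possibilities for $Y$, $\mathbf W$ and $Y_1$. For large $k$, therefore, $D$ preserves $Y_1$. It then preserves $U$, the smallest rational subspace whose $2$-adic span contains $Y_1$. Thus $D$ acts on $U$ through $\la-1\ra\times\Sigma_7$, the automorphism group of the root system of type $A_6$. Its image in $\Sigma_7$ is transitive and nonsolvable, and hence doubly transitive by Burnside's theorem. So $D$ is irreducible on $U\otimes\BQ_2$. This contradicts the invariance of $Y_1$.
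\end{proof}

The next theorem completes the proof of Theorem~\ref{T:main1}. Indeed, the bounded range of $l$ which it omits is covered by $e(\CF)\geq1$, after decreasing $c$.

\begin{thm}\label{T:lower}
If $l$ is sufficiently large and $G$ is a finite group realizing $\CF=\CF_{\Sol}(q)$, then $\log_2|G|_2\geq|S|/128$.
\end{thm}

\begin{proof}
Suppose not, and assume as we may that $O_{2'}(G)=1$. By Lemma~\ref{L:solclosed} and Proposition~\ref{P:module}, Proposition~\ref{P:reduction} applies. In its notation, $S\leq K$ and $\CF\subseteq\CF_S(K)$. We show that $K$ induces the map $\varphi$ of Lemma~\ref{L:badmap}, which is a contradiction.

Step 1: {\em The inclusion of $\mho^1(T)$ in $K$ has a $W$-stable lift $\sigma$ to the central extension $\wt K=\prod\wt K_i$.}
Let $\wt T$ be the preimage of $T$, and write $\wt x$ for any lift of $x\in K$. Commutators in $\wt T$ define a $W$-invariant alternating pairing on $T$. An element of order $7$ in $W$ has eigenvalues $\zeta,\zeta^2,\zeta^4$ on $T/\mho^1(T)$, for a primitive seventh root of unity $\zeta$. It has no eigenvalue $1$ on the exterior square. So the pairing is trivial, and $\wt T$ is abelian. Hence
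\[
 \tau(t)=\wt t\cdot(\wt w\,\wt t\,\wt w^{-1})^{-1}
\]
defines a homomorphism $T\to\wt T$ lying over $t\mapsto t^2$.

By the extension axiom, each $\gamma\in W$ extends to an $\CF$-automorphism of $T\la w\ra$. This is induced by some $x\in K$, and $xwx^{-1}\in wT$. Therefore $\wt x\tau(t)\wt x^{-1}=\tau(\gamma(t))$. In particular $\tau|_{\Omega_1(T)}$, which takes central values, is $W$-invariant and hence trivial. So $\sigma(t^2)=\tau(t)$ defines the required lift.

Note that $P\leq\mho^1(T)$. Let $\sigma_i$ be the component of $\sigma$ in $\wt K_i$. It suffices to show, for each $i$, that $\sigma_i|_P$ and $\sigma_i\circ\varphi$ are conjugate in $\wt K_i$. If $\pi_i$ is trivial, then so is $\sigma_i$, by the formula for $\tau$. Otherwise $\sigma_i$ is injective, even modulo the center, and $\wt K_i$ is classical in odd characteristic by Lemma~\ref{L:exceptional}.

Step 2: {\em Linear, unitary and symplectic groups.}
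By Lemma~\ref{L:badmap}(1) and $W$-stability, the two homomorphisms have the same Brauer character on the natural module. So Lemma~\ref{L:classical}(1) applies.

Step 3: {\em Spin groups.}
Let $\wt K_i=\Spin(V)$ with $\dim V\geq7$, and let $\rho$ be the composite of $\sigma_i$ with $\Spin(V)\to\Omega(V)$. Decompose $V$ orthogonally as $V'\oplus V''$, where $V'=[V,\Omega_1(P)]$ and $V''=C_V(\Omega_1(P))$. The map $\varphi$ is the identity on $\Omega_1(P)$ and on $P/\Omega_1(P)$. So $\rho|_P$ and $\rho\circ\varphi$ preserve this decomposition and agree on $V''$. On $V'$ they have the same Brauer character, and all constituents have order $4$. By Lemma~\ref{L:classical}(2) they are conjugate in $O(V)$.

Some weight $\lambda$ of $\mho^1(T)$ on $V$ is nontrivial on $\Omega_1(T)$. Since $W$ is transitive on the hyperplanes of $\Omega_1(T)$, we can choose it to be trivial on $\Omega_1(P)$. Then $\lambda$ and $\lambda^{-1}$ are distinct weights with the same restriction to $P$, and this restriction has order at most $2$. The corresponding eigenspace $U$ of $P$ in $V$ is nondegenerate of dimension at least $2$, and $O(U)$ centralizes $\rho(P)$. By Lemma~\ref{L:classical}(3), $\rho|_P$ and $\rho\circ\varphi$ are conjugate in $\Omega(V)$.

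Hence there are $a\in\Spin(V)$ and a homomorphism $\chi\colon P\to\{\pm1\}$ such that
\[
 a\sigma_i(x)a^{-1}=\sigma_i(\varphi(x))\chi(x)\qquad(x\in P).
\]
Choose $u\in\Spin(V)$ with $u\sigma_i(x)u^{-1}=\sigma_i(gx)$, and put $a_j=u^{-j}au^j$. Since $g$ commutes with $\varphi$, the element $a_j$ satisfies the same equation with $\chi\circ g^j$ in place of $\chi$. Now $\varphi^2=1$, every homomorphism $P\to\{\pm1\}$ is $\varphi$-invariant, and $1+g+g^2=0$. So $a_0a_1a_2$ conjugates $\sigma_i|_P$ to $\sigma_i\circ\varphi$.
\end{proof}

\section{Finite groups realizing exotic fusion systems at odd primes}\label{S:odd}

Let $p\geq5$, $n=2p+3$ and $l\geq1$. By Dirichlet's theorem there is a prime $q$ which is a primitive root modulo $p$ and such that $p^l$ is the $p$-part of $q^{p-1}-1$. Let $\CF_1$ be the $p$-fusion system of $\GL_{(p-1)n}(q)$. Its Sylow subgroup is $S=T\rtimes R$, where $T=(\BZ/p^l)^n$ and $R\cong C_p\times C_p$ is generated by two disjoint $p$-cycles on the coordinates. A nontrivial element of $R$ centralizes a subgroup of $T$ of index greater than $|R|$. So no other subgroup of $S$ is isomorphic to $T$.

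Let $\eta\in(\BZ/p^l)^\times$ have order $p-1$. Let $D$ be the group of diagonal matrices of determinant $1$ with entries in $\la\eta\ra$. We take $\CF=O^{p'}(\CF_1)$. By \cite{Ru} and \cite{BM} (see also \cite{OR}), this saturated fusion system is exotic, and
\[
 W:=\Aut_\CF(T)=D\rtimes\Sigma_n .
\]
In particular $\Aut_{\CF_*}(T)$ contains $W_*=O^{p'}(W)=D\rtimes\Alt(n)$.

\begin{lem}\label{L:oddclosed}
The only strongly $\CF_*$-closed subgroups are $1$ and $S$. In particular $\CF$ is simple.
\end{lem}

\begin{proof}
A strongly $\CF_*$-closed subgroup $A\neq1$ meets $Z(S)\leq T$ nontrivially. It contains $\Omega_1(T)$, since $W_*$ is irreducible there. Every element of order $p$ is $\CF_1$-conjugate into $T$. By Lemma~\ref{L:basic}(1), applied to $\CF_1$ and then to $\CF$, it is $\CF_*$-conjugate into $T$. So $A$ contains $R$ and $[T,R]$. The $W_*$-conjugates of $[T,R]$ generate $T$, so $A=S$. Simplicity follows because $O^{p'}(\CF)=\CF$.
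\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main2}]
For the upper bound, let $N=(p-1)n$. Let $\delta(Q)$ be $N^2$ minus the dimension of the span of $Q$ in the algebra of $N\times N$ matrices over $\BF_q$. This is constant on $\CF$-classes, and a cover with the same value of $\delta$ is tight. By Lemma~\ref{L:tight}, Proposition~\ref{P:biset} applies with constants depending only on $p$. Now use \eqref{E:park}.

For the lower bound, note that $\mu(\CF)>p^{l-1}$, because $S$ has an element of order $p^l$. Since $\CF$ is exotic, it suffices to show for large $l$ that every $G$ realizing $\CF$ has $\log_p|G|_p\geq p^{l-2}$. Suppose not, and assume that $O_{p'}(G)=1$. By Lemma~\ref{L:oddclosed}, Proposition~\ref{P:reduction} applies, and we use its notation.

Step 1: {\em A map outside $\CF$.}
Partition $\{1,\dots,n\}$ into $p$ blocks of size $2$ and one block of size $3$. Assign to the blocks $p+1$ pairwise nonproportional nonzero linear forms on $\BF_p^2$, and let $\chi_j$ be the form assigned to the block containing $j$. Let $P$ be the image of
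\[
 (\chi_1,\dots,\chi_n)\colon\BF_p^2\to\BF_p^n=\Omega_1(T).
\]
Put $d=\mathrm{diag}(\eta,1,\dots,1)$ and $\varphi=d^2|_P$. Each $x\in P$ vanishes on some block, so $\varphi(x)$ is $D$-conjugate to $x$. On the other hand, the polynomial $x_1\cdots x_n$ is $W$-invariant. Its restriction to $P$ is a nonzero polynomial, which $\varphi$ multiplies by $\eta^2\not\equiv1\pmod p$. By Lemma~\ref{L:basic}(2), $\varphi$ is not in $\CF$. We show that $K$ induces $\varphi$.

Step 2: {\em Lifting $T$.}
Let $\wt T$ be the preimage of $T$ in $\wt K=\prod\wt K_i$. It is abelian, since $D$ has no nonzero coinvariants on $\Lambda^2T$. The automorphisms of $\wt T$ induced by $\wt K$ and lying over $D$ form an extension of $D$ by a $p$-group. Let $\wt D$ be a complement, given by the Schur--Zassenhaus theorem. Since $C_T(D)=1$, the subgroup $[\wt T,\wt D]$ maps isomorphically onto $T$.

This gives a lift $\sigma\colon T\to\wt K$ such that $\sigma\circ\gamma$ is $\wt K$-conjugate to $\sigma$ for every $\gamma\in D$. It suffices to conjugate $\sigma_i|_P$ to $\sigma_i\circ\varphi$ in each $\wt K_i$. If $\pi_i$ is trivial, then $\sigma_i$ is central and $D$-invariant, and hence trivial. Otherwise $\wt K_i$ is classical, by Lemma~\ref{L:torus} and $n>8$. The two homomorphisms have the same Brauer character on the natural module. So Lemma~\ref{L:classical}(1) settles the linear, unitary and symplectic cases.

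Step 3: {\em Orthogonal groups.}
Here the center is a $2$-group and $p$ is odd, so lifts are unique and we may work in $\Omega(V)$. For the same reason, the multiset of weights of $\Omega_1(T)$ on $V$ is $W_*$-invariant. We regard weights as vectors in the dual of $\BF_p^n$. The $W_*$-orbit of a vector is determined by its number $k$ of nonzero coordinates, together with their product when $k=n$.

Suppose first that some weight has $k\geq2$. Its orbit contains a vector $\lambda$ whose coordinates sum to zero on each block. Indeed, entries $(a,-a)$ on blocks of size $2$ and $(b,b,-2b)$ on the block of size $3$, possibly with one block $(b,-b,0)$, give every $k$ from $2$ to $n$. For $k=n$ they give every product, since $a^2b^3$ takes all values in $\BF_p^\times$. The distinct weights $\pm\lambda$ vanish on $P$, so $\dim C_V(P)\geq2$. Parts (2) and (3) of Lemma~\ref{L:classical} now give conjugacy in $\Omega(V)$.

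Suppose instead that every weight has $k\leq1$. Then invariance of the multiset of weights under $D$ implies invariance under $d$. By Lemma~\ref{L:classical}(2), some $a\in O(V)$ induces $d$ on the image of $\Omega_1(T)$. So $a^2\in\Omega(V)$ induces $\varphi$.

Thus $\varphi$ lies in $\CF_S(G)=\CF$, a contradiction.
\end{proof}

\end{document}
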